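# A short proof that Euclidean robust clustering beats $3^z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbasi et al. showed that Robust $(k,z)$-Clustering in discrete Euclidean space has a $3^z(1-\eta_0)$-approximation, with $\eta_0>0.0006$, in time $2^{O(k\log k)}\mathrm{poly}(m,n,d)$. We give a short proof from first principles. It uses no linear program, no bicriteria solution and no geometric case analysis. The algorithm moves tentative centers toward expensive clients and rounds them to the nearest facilities. The same proof gives $\eta_0=1/4$ and, more generally, a deterministic $(\sqrt2+\gamma)^z$-approximation for every fixed $\gamma>0$.

## 1. Introduction

An instance of **Robust $(k,z)$-Clustering** in discrete Euclidean space consists of:

- finite sets $P\subset\mathbb R^d$ of clients and $F\subset\mathbb R^d$ of facilities;
- weights $w:P\to\mathbb R_{\ge0}$;
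- groups $S_1,\dots,S_m$ whose union is $P$;
- an integer $k$ with $1\le k\le|F|$.

A *solution* is a nonempty set $X\subseteq F$ of at most $k$ facilities. It can be padded to exactly $k$ facilities without increasing its cost. Write $|\cdot|$ for Euclidean length and $\delta(p,X)=\min_{x\in X}|p-x|$. The goal is to minimize
$$\operatorname{cost}(X)=\max_{i\in[m]}\ \sum_{p\in S_i}w(p)\,\delta(p,X)^z .$$
We put $n=|P|+|F|$ and count operations on real numbers, including roots and $z$-th powers, at unit cost.

### Previous results

In general metrics, Goyal and Jaiswal [5] gave a randomized $(3^z+\varepsilon)$-approximation in time $(k/\varepsilon)^{O(k)}$ times a polynomial. They showed that, under Gap-ETH, no FPT algorithm with parameter $k$ improves on the factor $3^z$.

Abbasi, Banerjee, Byrka, Chalermsook, Gadekar, Khodamoradi, Marx, Sharma and Spoerhase showed that Euclidean space is easier. Their main theorem is the following.

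> **Theorem A** ([1, Theorem 1.1]). There is a universal constant $\eta_0>0.0006$ such that, for every constant positive integer $z$, Robust $(k,z)$-Clustering in discrete Euclidean space has a $3^z(1-\eta_0)$-approximation algorithm running in time $2^{O(k\log k)}\mathrm{poly}(m,n,d)$.

Their proof starts from the bicriteria solution of [5], which is obtained by randomized LP rounding, and adds the facilities nearest to its pairwise midpoints. It then sets up a factor-revealing geometric problem, reduces it to the plane, and bounds it in two cases, one of which splits into four regions. Finally, it accounts separately for "near" and "far" clients. To my knowledge, this is the only previous proof of Theorem A, and its ratio is the best previously known.

Better ratios were known for related problems. The special case of Euclidean $k$-Supplier has a polynomial-time $(1+\sqrt3)$-approximation [7]. The continuous problem, where $F=\mathbb R^d$, has a parameterized approximation scheme [2].

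### What is new

**Theorem 1.** Fix real numbers $z\ge1$ and $0<\varepsilon<1/3$, and let
$$\alpha=\sqrt{\frac{2}{1-\varepsilon}},\qquad \rho=\frac{\alpha}{1-3\varepsilon}.$$
Robust $(k,z)$-Clustering in discrete Euclidean space has a deterministic $\rho^z$-approximation algorithm running in time $2^{O(k\log k)}\mathrm{poly}(m,n,d)$. The hidden constants depend on $\varepsilon$.

For $\varepsilon=1/9$ we have $\alpha=3/2$ and $\rho=9/4$, so
$$\rho^z=3^z(3/4)^z\le 3^z(1-1/4).$$
**Thus Theorem A holds with $\eta_0=1/4$.** As $\varepsilon\to0$, the base $\rho$ tends to $\sqrt2$. For comparison, no FPT algorithm achieves a base below $\sqrt{3/2}$ unless $\mathsf{FPT}=\mathsf{W}[1]$ [1, Theorem 1.2]. We have not tried to optimize the constant in the exponent of the running time, which is large.

Section 2 proves the theorem with a randomized algorithm. This already recovers the result of [1], whose algorithm is also randomized. Section 3 removes the randomness. Neither section uses a result from the cited papers.

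### Sources of ideas

Moving a center a short way toward a badly served point is the step of the Bădoiu–Clarkson algorithm for enclosing balls [3], and we analyze it in the style of the perceptron convergence proof. Guessing the cluster of a badly served point goes back to Bădoiu, Har-Peled and Indyk [4]. Finding such a point by sampling from the worst group is an idea of [2]. Matching each optimal center to its nearest center in a known solution is used in [5], and rounding auxiliary points to their nearest facilities is used in [1].

The new observation is Lemma 2: whenever rounding serves a client badly, a step toward that client shrinks the distance to the optimal center by a fixed factor.

## 2. The proof

For $v\in\mathbb R^P$ and a solution $X$, define
$$\|v\|=\max_{i\in[m]}\Big(\sum_{p\in S_i}w(p)\,|v(p)|^z\Big)^{1/z},\qquad c(X)=\|\delta(\cdot,X)\|=\operatorname{cost}(X)^{1/z}.$$
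By Minkowski's inequality, $\|\cdot\|$ satisfies the triangle inequality. Fix an optimal solution $O=\{o_1,\dots,o_k\}$. We must find a solution $X$ with $c(X)\le\rho\,c(O)$.

### 2.1 The geometric step

For $y\in\mathbb R^d$, let $\pi(y)$ be a facility nearest to $y$. Every facility $o$ satisfies $|y-\pi(y)|\le|y-o|$, so for every point $p$,
$$|p-\pi(y)|\le|p-y|+|y-o|.\tag{1}$$

**Lemma 2.** Let $o\in F$ and $p,y\in\mathbb R^d$, and suppose that $|p-\pi(y)|\ge\alpha|p-o|$. Then $y'=(1-\varepsilon)y+\varepsilon p$ satisfies
$$|y'-o|^2\le(1-\varepsilon^2)\,|y-o|^2 .$$

*Proof.* Put $r=|y-o|$ and $s=|p-y|$. By (1), we have $\alpha^2|p-o|^2\le(r+s)^2\le2(r^2+s^2)$, that is, $|p-o|^2\le(1-\varepsilon)(r^2+s^2)$. Expanding inner products now gives
$$|y'-o|^2=(1-\varepsilon)r^2+\varepsilon|p-o|^2-\varepsilon(1-\varepsilon)s^2\le(1-\varepsilon^2)r^2.\qquad\blacksquare$$

This is our only use of Euclidean geometry.

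### 2.2 Improving a solution

Let $L=\lceil2\varepsilon^{-2}\ln(2/\varepsilon)\rceil$, so that $(1-\varepsilon^2)^L\le\varepsilon^2/4$. Let $T=kL+1$, and note that $T=O(k)$. The following procedure tries to improve a solution $X$ with $c(X)>0$.

> **Walk$(X)$.** Choose $y_1,\dots,y_k$ independently and uniformly from $X$. Repeat the following $T$ times, and fail if nothing is returned.
>
> 1. Let $Y=\{\pi(y_1),\dots,\pi(y_k)\}$. If $c(Y)\le(1-\varepsilon)c(X)$, return $Y$.
> 2. Take a group of largest cost under $Y$. Draw a client $p$ from it with probability $\mu(p)=w(p)\,\delta(p,Y)^z/c(Y)^z$. Independently, draw $j\in[k]$ uniformly.
> 3. Make the *move* $(p,j)$: replace $y_j$ by $(1-\varepsilon)y_j+\varepsilon p$.

We set $\mu(p)=0$ for clients outside the chosen group.

**Lemma 3.** If $c(X)>\rho\,c(O)$, then Walk$(X)$ returns a solution with probability at least $q=k^{-k}(\varepsilon/k)^T$.

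*Proof.* Call the start *good* if each $y_j$ is a point of $X$ nearest to $o_j$. This has probability at least $k^{-k}$. Call a move $(p,j)$ *good* if, just before it is made,
$$\delta(p,Y)>\alpha|p-o_j|+\varepsilon\,\delta(p,X).\tag{2}$$
The lemma follows from two claims.

**(a) Whatever happened earlier, step 2 draws a good move with probability at least $\varepsilon/k$.**

Let $h(p)=\alpha\,\delta(p,O)+\varepsilon\,\delta(p,X)$. By hypothesis, $\alpha\,c(O)<(1-3\varepsilon)c(X)$. Since step 1 did not return, $(1-\varepsilon)c(X)<c(Y)$. Therefore
$$\|h\|\le\alpha\,c(O)+\varepsilon\,c(X)\le(1-2\varepsilon)c(X)\le(1-\varepsilon)^2c(X)\le(1-\varepsilon)c(Y).$$
The clients with $\delta(p,Y)\le h(p)$ thus have total probability at most $\|h\|^z/c(Y)^z\le1-\varepsilon$. So, with probability at least $\varepsilon$, the drawn client has $\delta(p,Y)>h(p)$. It then satisfies (2) for the index $j$ of an optimal center nearest to it, and this index is drawn with probability $1/k$.

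**(b) A walk with a good start and only good moves cannot fail.**

Let $r_j=|y_j-o_j|$, which is initially $\delta(o_j,X)$. Just before a good move $(p,j)$, inequalities (2) and (1) give
$$\alpha|p-o_j|+\varepsilon\,\delta(p,X)<|p-\pi(y_j)|\le|p-o_j|+2r_j.\tag{3}$$
Since $\alpha-1>\sqrt2-1>\varepsilon$, it follows that
$$2r_j>\varepsilon\big(|p-o_j|+\delta(p,X)\big)\ge\varepsilon\,\delta(o_j,X).\tag{4}$$
By the left inequality in (3), Lemma 2 applies, so the move multiplies $r_j^2$ by at most $1-\varepsilon^2$. After $L$ good moves with index $j$, we therefore have $2r_j\le\varepsilon\,\delta(o_j,X)$, and (4) rules out another one. Hence the walk makes at most $kL$ moves, whereas a failing walk makes $kL+1$. $\blacksquare$

### 2.3 Repeating the improvement

We may start from any solution, because only polynomially many successive improvements are possible.

**Lemma 4.** Let $X_1,X_2,\dots$ be solutions of positive cost with $c(X_{i+1})\le(1-\varepsilon)c(X_i)$ for all $i$. Then the sequence has at most $R=n^2(1+\varepsilon^{-1}\ln n)$ terms.

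*Proof.* The quantity $t(X)=\max_{p\in P}w(p)^{1/z}\delta(p,X)$ takes at most $|P||F|\le n^2$ values, and $t(X)\le c(X)\le n\,t(X)$. If $i<l$ and $t(X_i)=t(X_l)$, then $1/n\le c(X_l)/c(X_i)\le e^{-\varepsilon(l-i)}$. So each value of $t$ occurs at most $1+\varepsilon^{-1}\ln n$ times. $\blacksquare$

**The algorithm.** Start with any solution $X$. While $c(X)>0$, run a *phase* of $N=\lceil nR/q\rceil$ independent copies of Walk$(X)$. If some copy returns a solution, replace $X$ by it and continue. Otherwise stop. Output the final $X$.

By Lemma 4 there are at most $R$ phases. The output can violate $c(X)\le\rho\,c(O)$ only if all $N$ walks fail in a phase with $c(X)>\rho\,c(O)$. By Lemma 3, this has probability at most
$$R(1-q)^N\le Re^{-nR}\le e^{-n}.$$
There are at most $RN$ walks, each taking polynomial time, and $1/q=k^k(k/\varepsilon)^T=2^{O(k\log k)}$.

This proves Theorem 1, and hence Theorem A, with a randomized algorithm that succeeds with probability at least $1-e^{-n}$.

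## 3. Removing the randomness

We replace the random client in step 2 by a short list of clients, using the standard greedy hitting-set argument [6]. For each facility $f$, compute
$$W_f=\{p\in P:\ \delta(p,Y)>\alpha|p-f|+\varepsilon\,\delta(p,X)\}.$$
A move $(p,j)$ is good exactly when $p\in W_{o_j}$. Call $W_f$ *heavy* if $\mu(W_f)\ge\varepsilon/k$. If $c(X)>\rho\,c(O)$, claim (a) says that $\frac1k\sum_j\mu(W_{o_j})\ge\varepsilon/k$, so some $W_{o_j}$ is heavy.

Averaging over $\mu$ shows that, for any nonempty family of heavy sets, some client lies in at least an $\varepsilon/k$ fraction of them. Start with all heavy sets, of which there are at most $n$. Repeatedly pick such a client and discard the sets containing it. In polynomial time this produces a set $H\subseteq P$ that meets every heavy set, with
$$|H|\le1+(k/\varepsilon)\ln n\le(k/\varepsilon)\ln(en).$$
In particular, if $c(X)>\rho\,c(O)$, then $H\times[k]$ contains a good move.

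Now implement a phase by exhaustive search. Try all starts, of which there are at most $k^k$. At each execution of step 2, compute $H$ and branch over all moves in $H\times[k]$. If $c(X)>\rho\,c(O)$, some branch has a good start and only good moves. By claim (b), that branch returns a solution. Hence the algorithm stops only when $c(X)\le\rho\,c(O)$.

Since $x^T\le T!\,e^x$ for $x\ge0$, and $T=O(k)$, the number of branches in a phase is at most
$$k^k\,(k^2/\varepsilon)^T\,(\ln(en))^T\ \le\ k^k\,(k^2/\varepsilon)^T\,T!\cdot en\ =\ 2^{O(k\log k)}\,n .$$
Each branch takes polynomial time, and Lemma 4 still bounds the number of phases by $R$. This completes the proof of Theorem 1. $\blacksquare$
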